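\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\Var}{\operatorname{Var}}

\title{The optimal time discretization rate for quadratic BSDEs\\
with H\"older terminal conditions and degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Markovian backward stochastic differential equations (BSDEs) with a driver of quadratic growth in $z$ and a bounded $\alpha$-H\"older terminal function. The forward equation has a Lipschitz drift and a deterministic volatility, which may degenerate in any way. We first prove a path regularity theorem for $Z$ in the BMO norm. We deduce that the explicit dynamic programming scheme, with $n$ nonuniform steps, a randomized forward step and no truncation, has a mean square error of order $n^{-2\alpha}$ if $\alpha<1/2$, $n^{-1}\sqrt{\ln n}$ if $\alpha=1/2$, and $n^{-1}$ if $\alpha>1/2$. Finally, we show that none of these three rates can be improved by a scheme with $n$ deterministic time steps.
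\end{abstract}

\section{Introduction}

BSDEs whose driver grows quadratically in $z$ appear in exponential utility maximization and in risk-sensitive control. For bounded terminal conditions, their well-posedness goes back to Kobylanski \cite{Ko}. Their time discretization is less well understood, because the classical analysis of \cite{BT,Zh04} produces constants that are exponential in the Lipschitz constant of the driver. We study it for the system
\begin{align}
X_t&=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s)\,dW_s,\label{SDE}\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\label{BSDE}
\end{align}
where $g$ is bounded and $\alpha$-H\"older, $0<\alpha\le1$. The error of an approximation $(Y^n_k,Z^n_k)$ on a net $0=t_0<\dots<t_n=T$ is measured by
\begin{equation}\label{error}
e(n):=\E\Big[\max_{0\le k\le n}|Y_{t_k}-Y^n_k|^2\Big]
+\sum_{k=0}^{n-1}\E\int_{t_k}^{t_{k+1}}|Z_t-Z_k^n|^2\,dt .
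\end{equation}

Imkeller and dos Reis \cite{IR} truncated the driver, which leads to logarithmic rates. For \eqref{SDE}--\eqref{BSDE}, Richou \cite[Theorem 4.17]{Ri} obtained the bound
\[
C_\eta\, n^{-(\alpha-\eta)}\qquad\text{for all }\eta>0 .
\]
His scheme smooths $g$, modifies $f$ near $T$ and projects $Z$ on a time dependent ball. His theorem needs two further assumptions: $b$ is bounded, and $\sigma$ is either invertible or tied to $b$ by a structure condition, recalled below as (HX1). This condition yields $|Z_t|\le C(T-t)^{-1/2}$. Without it, $Z$ can blow up before $T$ \cite{Zh05}.

Later works use a smoother terminal function or a nondegenerate noise. For Lipschitz $g$, Chassagneux and Richou \cite{CR} reach $n^{-(1-\eta)}$ with a state dependent volatility, after truncating the driver and the Brownian increments. They leave irregular terminal conditions open. The paper \cite{LCM} gives the same rate for $\sigma=I_d$, singular drifts and Lipschitz terminal functionals. For H\"older $g$, Turkedjiev \cite{Tu} extends the work of Gobet and Makhlouf \cite{GM} and obtains $n^{-1}$ if $\alpha>1/4$ and $n^{-2\alpha}$ otherwise. He assumes that $X$ is uniformly elliptic, has bounded $C^2$ coefficients and is simulated exactly.

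We remove both additional assumptions of \cite{Ri} and find the exact rate. Theorem \ref{main} states that
\begin{equation}\label{rates}
e(n)\le C\begin{cases}
n^{-2\alpha}&\text{if }\alpha<1/2,\\
n^{-1}\sqrt{\ln(en)}&\text{if }\alpha=1/2,\\
n^{-1}&\text{if }\alpha>1/2 ,
\end{cases}
\end{equation}
where the error due to the discretization of $X$ is included. Under (HX1) the logarithm disappears. So, in the setting of \cite{Ri}, the exponent $\alpha-\eta$ becomes $\min(1,2\alpha)$. The backward scheme is the usual explicit one, with the original $f$ and $g$, and it does not depend on $\alpha$. Theorem \ref{lower} shows that these bounds are optimal, both with and without (HX1), among all schemes that approximate $Z$ by an adapted step process on a deterministic net. The lower bounds hold in the minimax sense, that is, over a class of data with fixed constants.

Let us describe the argument. As in \cite{Ri}, we compare $Z$ with the process $Z^\delta$ obtained by smoothing $g$ at scale $\delta$, but we do so only in the proof. The distance between the two is of order $\delta^\alpha$. Since the noise is additive, the drift of $Z^\delta$ is of order $\delta^{\alpha-1}$. Taking $\delta$ equal to the time step $h$ suggests the error $h^{2\alpha}$. The martingale part of $Z^\delta$ is harder, since there is no ellipticity to control it. We use that $Z_t$ is close to a function of $\F_{t-s}$ and of the single increment $W_t-W_{t-s}$. A Hermite expansion in this increment then gives a recursion between the time scales $s$ and $2s$. The recursion is Pythagorean, like the one that bounds the $L^2$ modulus of continuity of a function in the Zygmund class. At $\alpha=1/2$, a square function estimate for $\nabla b(t,X_t)$ gives the exact power of the logarithm.

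Some ingredients come from earlier work. The time nets are those of \cite{Ge02,GM}, and BMO norms were used to measure discretization errors of stochastic integrals in \cite{Ge05}. The forward step is a simplified form of the randomized method of Kruse and Wu \cite{KW}. The linearization of one backward step is taken from \cite{CR}. Note also that for $1/4<\alpha\le1/2$ the bound of \cite{Tu} is smaller than \eqref{rates}. Theorem \ref{lower} and Remark \ref{information} show that it cannot extend to our setting.

Section \ref{sec2} contains the assumptions and some standard tools. Section \ref{sec3} is devoted to the regularity of $Z$. The scheme is defined and analyzed in Section \ref{sec4}, and the lower bounds are given in Section \ref{sec5}. Two proofs are deferred to the appendices.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

Let $W$ be a $d$-dimensional Brownian motion, $(\F_t)$ its augmented filtration, and $\E_t=\E[\,\cdot\,|\F_t]$. For $t<0$ we set $\F_t=\F_0$, and processes keep their value at time $0$. Vectors and matrices carry the Euclidean norm, and $Z_t$ is a row vector. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For a process $\phi$ and an interval $I$, we set
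\[
\|\phi\|_I^2=\|\phi_t\|_I^2:=\E\int_I|\phi_t|^2\,dt .
\]
The positive constants $C$ and $c$ may change from line to line. They depend only on $T$, $d$, $\alpha$, the constant $K$ of Section \ref{system} and the net parameter $\theta$ of Section \ref{path}.

For $t,s>0$, let $S_{t,s}$ be the conditional expectation given $\F_{t-s}$ and $W_t-W_{t-s}$. Let $\Pi_{t,s}$ be the orthogonal projection of $L^2(\Omega)$ on the affine functions of $W_t-W_{t-s}$ with $\F_{t-s}$-measurable coefficients. Both act componentwise. We use two Gaussian facts, in which $a=(t-s)^+$ and $\xi\in L^2(\F_t)$.

First, write $S_{t,s}\xi=\sum_{k\ge0}F_k$, where $F_k$ is a combination of Hermite polynomials of degree $k$ in $W_t-W_a$ with $\F_a$-measurable coefficients. Then $F_0=\E_a\xi$ and $F_0+F_1=\Pi_{t,s}\xi$. Hermite polynomials of Brownian motion are martingales. So, for $a\le r\le t$, the variable $\E_rF_k$ is a combination of Hermite polynomials of degree $k$ in $W_r-W_a$, and
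\begin{equation}\label{hermite}
\|\E_rF_k\|_2^2=\Big(\frac{r-a}{t-a}\Big)^k\|F_k\|_2^2 .
\end{equation}

Second, if $\xi$ has a square integrable Malliavin derivative $D\xi$, then for every random vector $G$,
\begin{equation}\label{poincare}
\|\xi-S_{t,s}\xi\|_2^2\le\E\int_a^t|D_r\xi-G|^2\,dr .
\end{equation}
This is the Gaussian Poincar\'e inequality for the Brownian bridge on $[a,t]$. Indeed, let $\pi$ be the projection of $L^2([0,t];\R^d)$ on the functions that are constant on $[a,t]$. On the $k$th Wiener chaos, $S_{t,s}$ acts as $\pi^{\otimes k}$, and $\Id-\pi^{\otimes k}$ is at most the sum of the $k$ operators that apply $\Id-\pi$ to one variable. Hence the left side of \eqref{poincare} is at most $\E\int_0^t|((\Id-\pi)D\xi)_r|^2dr$.

\subsection{BMO estimates}

For a progressively measurable process $\phi$, let
\[
\|\phi\|^2_{\BMO}:=\sup_t\Big\|\E_t\int_t^T|\phi_s|^2ds\Big\|_\infty .
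\]
The following facts can be found in \cite{Ka}; see also the appendix of \cite{HT} for the uniformity of the constants.

\begin{lem}\label{bmo}
\begin{enumerate}
\item[(1)] $\|\int_0^T|\phi_s|^2ds\|_2\le\sqrt2\,\|\phi\|^2_{\BMO}$.
\item[(2)] If $\|\gamma\|_{\BMO}\le M$, the stochastic exponential of $\int\gamma^\top dW$ defines an equivalent probability $\Q$ under which $W-\int\gamma\,dt$ is a Brownian motion. The BMO norms computed under $\mathbb P$ and under $\Q$ are equivalent, with constants depending only on $M$.
\end{enumerate}
\end{lem}

\begin{lem}\label{linear}
Let $P$ be a bounded row-valued process with $dP=A\,dt+(dW-\gamma\,dt)^\top R$. Assume that $\|\gamma\|_{\BMO}\le M$, $|P_T|\le\eps$ and $|A|\le M|P|+\eps$. Then $|P|+\|R\|_{\BMO}\le C_M\eps$, where $C_M$ depends only on $M$ and $T$.
\end{lem}

\begin{proof}
It\^o's formula for $e^{(2M+1)t}|P_t|^2$ under $\Q$ and localization give $|P_t|^2+\E^\Q_t\int_t^T|R|^2ds\le C_M\eps^2$. We conclude by Lemma \ref{bmo}(2).
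\end{proof}

We also need the discrete analogue of Lemma \ref{bmo}(1). If $\xi_l\ge0$ are finitely many bounded variables adapted to a filtration $(\mathcal G_l)$, then
\begin{equation}\label{energy}
\Big\|\sum_l\xi_l\Big\|_2\le2\Big\|\max_k\E\Big[\sum_{l\ge k}\xi_l\Big|\mathcal G_k\Big]\Big\|_2 .
\end{equation}
This follows from $(\sum_l\xi_l)^2\le2\sum_k\xi_k\sum_{l\ge k}\xi_l$ by conditioning and the Cauchy--Schwarz inequality.

\subsection{Assumptions on the system}\label{system}

We fix $K\ge1$ and $\alpha\in(0,1]$. The next two assumptions are always in force, for all values of the arguments.

\paragraph{(HX0)} The functions $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\to\R^{d\times d}$ satisfy
\begin{align*}
|b(t,x)|&\le K(1+|x|),&|b(t,x)-b(t',x')|&\le K(|t-t'|^{1/2}+|x-x'|),\\
|\sigma(t)|&\le K,&|\sigma(t)-\sigma(t')|&\le K|t-t'| .
\end{align*}

\paragraph{(HY0)} The real functions $f$ and $g$ satisfy
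\begin{gather*}
|g(x)|\le K,\qquad|g(x)-g(x')|\le K|x-x'|^\alpha,\qquad|f(t,x,y,z)|\le K(1+|y|+|z|^2),\\
|f(t,x,y,z)-f(t',x',y',z')|\le K\big(|t-t'|^{1/2}+|x-x'|+|y-y'|+(1+|z|+|z'|)|z-z'|\big).
\end{gather*}

These are the assumptions (HX0), (HY0) and (HY1) of \cite{Ri}, together with the H\"older continuity of $g$. The following condition is optional, and only serves to remove a logarithm.

\paragraph{(HX1)} For almost every $(t,x)$ and every row vector $p$,
\[
\big|p\sigma(t)\cdot p\big(\sigma'(t)-\nabla b(t,x)\sigma(t)\big)\big|\le K|p\sigma(t)|^2 .
\]
After enlarging $K$, it follows from either of the assumptions (HX1) and (HX1$'$) of \cite{Ri}. In particular it holds when $\sigma^{-1}$ is bounded.

\medskip
Our rate function is defined for $0<h\le1$ by
\[
\psi(h):=\begin{cases}
h\sqrt{\ln(e/h)}&\text{if $\alpha=1/2$ and (HX1) is not assumed},\\
h^{\min(1,2\alpha)}&\text{otherwise.}
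\end{cases}
\]
It is nondecreasing, it dominates $h$ and $h^{2\alpha}$, and
\begin{equation}\label{doubling}
\psi(\min(1,\lambda h))\le\lambda^{\min(1,2\alpha)}\psi(h),\qquad\lambda\ge1 .
\end{equation}
If $\alpha=1$, then $g$ is also $3/4$-H\"older, which gives the same $\psi$. We therefore assume $\alpha<1$ in Sections \ref{sec3} and \ref{sec4}.

\begin{theorem}[\cite{Ko,BC} and {\cite[Theorem 3.1]{Ri}}]\label{known}
The system \eqref{SDE}--\eqref{BSDE} has a unique solution with $Y$ bounded and $Z$ square integrable, and $|Y|+\|Z\|_{\BMO}\le C$. If $g$ is $K_g$-Lipschitz and $f$ is $K_{f,x}$-Lipschitz in $x$, then $|Z|\le C(K_g+K_{f,x})$.
\end{theorem}

We denote by $(X^{t,x},Y^{t,x},Z^{t,x})$ the solution started from $x$ at time $t$, and set $u(t,x)=Y_t^{t,x}$. We use the Markov property freely: given $\F_t$, the solution on $[t,T]$ is the one started from $(t,X_t)$.

Consider two sets of data as above, and suppose that almost surely
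\[
|g(X_T)-g'(X'_T)|\le\eps,\qquad\sup_{s,y,z}|f(s,X_s,y,z)-f'(s,X'_s,y,z)|\le\eps .
\]
The usual linearization shows that $Y-Y'$ satisfies the assumptions of Lemma \ref{linear}, with $|\gamma|\le K(1+|Z|+|Z'|)$. Hence
\begin{equation}\label{stability}
|Y-Y'|+\|Z-Z'\|_{\BMO}\le C\eps .
\end{equation}

\section{Regularity of $Z$}\label{sec3}

\subsection{First estimates}

Let $g_\delta$ be the convolution of $g$ with a standard mollifier supported in the ball of radius $\delta$. If $\kappa$ is a H\"older constant of $g$, then $g_\delta$ has the same H\"older constant, and
\begin{equation}\label{mollify}
|g_\delta|\le K,\qquad|g-g_\delta|\le\kappa\delta^\alpha,\qquad|\nabla g_\delta|\le C\kappa\delta^{\alpha-1}.
\end{equation}
We write $(Y^\delta,Z^\delta)$ for the solution of \eqref{BSDE} with $g_\delta$ in place of $g$.

\begin{lem}\label{first}
For all $t,x,x'$ and all intervals $I\subset[t,T]$,
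\[
|u(t,x)-u(t,x')|+\|Z^{t,x}-Z^{t,x'}\|_{\BMO}\le C|x-x'|^\alpha,\qquad
\|Z^{t,x}\mathbf 1_I\|_{\BMO}^2\le C|I|^\alpha .
\]
\end{lem}

\begin{proof}
Since the noise is additive, $|X^{t,x}-X^{t,x'}|\le e^{KT}|x-x'|$. The first bound follows from \eqref{stability} if $|x-x'|\le1$, and from Theorem \ref{known} otherwise. For the second one, \eqref{stability} and Theorem \ref{known} give $\|Z\mathbf 1_I\|_{\BMO}\le C\delta^\alpha+C|I|^{1/2}(\delta^{\alpha-1}+1)$. Take $\delta=|I|^{1/2}$.
\end{proof}

\subsection{An estimate away from the terminal time}

In this subsection $T=1$. Moreover, $\kappa\in(0,K]$ bounds both the H\"older constant of $g$ and the Lipschitz constant of $f$ in $x$. The constants $C$ do not depend on $\kappa$.

\begin{prop}\label{interior}
Let $0<h\le1$. Let $[a_k,a_k']\subset[0,1]$ be finitely many nonoverlapping intervals with $a_k\le1/4$ and $a_k'-a_k\le h$. Then
\[
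\|Z\|_{[0,h]}^2+\sum_k\inf_{\zeta\in L^2(\F_{a_k})}\|Z-\zeta\|^2_{[a_k,a_k']}\le C\kappa^2\psi(h).
\]
\end{prop}

It is enough to prove this when $b$, $f$ and $g$ have bounded continuous derivatives in their space variables. Indeed, the left side is continuous in $Z$ for the norm $\|\cdot\|_{[0,1]}$, so by \eqref{stability} we may first mollify $g$. Then $Z$ is bounded, and composing $f$ with the projection of $z$ on a large ball does not change the solution. The new driver is globally Lipschitz in $(x,y,z)$ and still satisfies (HY0). Finally we mollify $b$ and $f$ in their space variables and use \eqref{stability} again. These operations preserve $\kappa$ and (HX1), and multiply $K$ by at most $4$.

We assume this smoothness until the end of the subsection, and we set
\[
\nu:=\frac{1-\alpha}6,\qquad B_t:=\sigma'(t)-\nabla b(t,X_t)\sigma(t).
\]
The process $B$ is bounded by $C$ and does not depend on $\delta$.

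\begin{lem}\label{smooth}
Let $\delta\in(0,1]$ and $N=\delta^{\alpha-1}$.
\begin{enumerate}
\item[(1)] $\|Z-Z^\delta\|_{\BMO}\le C\kappa\delta^\alpha$ and $\|Z\|_{\BMO}+\|Z^\delta\|_{\BMO}\le C\kappa$.
\item[(2)] We have $Z^\delta=P\sigma$ and $dZ^\delta=(PB+H)\,dt+dW^\top\Gamma$, for adapted processes that satisfy $\|\Gamma\|_{[0,1]}<\infty$ and, for $0<s\le1$,
\[
|P|\le C\kappa N,\qquad\|P_t-P_{t-s}\|_{[0,1]}\le C\kappa N\sqrt s,\qquad
\|H\|_{[0,3/4]}\le C\kappa N\delta^\nu .
\]
\item[(3)] $\|Z^\delta_t-S_{t,s}Z^\delta_t\|_{[0,1]}\le C\kappa Ns^{3/2}$.
\item[(4)] Under {\rm(HX1)}, $\|\Gamma\|_{[0,3/4]}\le C\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
The first bound in (1) follows from \eqref{stability} and \eqref{mollify}. For $\delta=1$, Theorem \ref{known} gives $|Z^1|\le C\kappa$, and the second bound follows.

We recall the classical differentiability results for smooth Lipschitz data \cite{PP,EPQ}. The derivatives $(\nabla X,\nabla Y^\delta,\nabla Z^\delta)$ with respect to the starting point solve the linearized system, and
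\[
Z^\delta_t=\nabla Y^\delta_t(\nabla X_t)^{-1}\sigma(t),\qquad
D_rZ^\delta_t=\nabla Z^\delta_t(\nabla X_r)^{-1}\sigma(r)\quad\text{for a.e. }r\le t .
\]
Here $d\nabla X=\nabla b\,\nabla X\,dt$, so $\nabla X$ and its inverse are bounded and Lipschitz in time, with constants $C$. Put $P=\nabla Y^\delta(\nabla X)^{-1}$ and $R=\nabla Z^\delta(\nabla X)^{-1}$. The process $P$ is bounded, $P_1=\nabla g_\delta(X_1)$, and
\begin{equation}\label{eqP}
dP=-(P\nabla b+f_x+f_yP)\,dt+(dW-f_z^\top dt)^\top R .
\end{equation}
The derivatives of $f$ are evaluated at $(t,X_t,Y^\delta_t,Z^\delta_t)$, so that $|f_x|\le\kappa$, $|f_y|\le K$ and $|f_z|\le K(1+2|Z^\delta|)$. Lemma \ref{linear} gives
\begin{equation}\label{boundP}
|P|+\|R\|_{\BMO}\le C\kappa N .
\end{equation}
Since $|D_rZ^\delta_t-R_t\sigma(t)|\le C(t-r)|R_t|$, assertion (3) follows from \eqref{poincare} and \eqref{boundP}.

Let $\Lambda_t$ be the total variation on $[0,t]$ of the drift of $P$. By \eqref{boundP}, the Cauchy--Schwarz inequality and Lemma \ref{bmo}(1), $\|\Lambda_1\|_2\le C\kappa N$. Moreover $\int_0^1(\Lambda_t-\Lambda_{t-s})^2dt\le s\Lambda_1^2$. The martingale part of $P$ contributes at most $s\|R\|_{[0,1]}^2$ to $\|P_t-P_{t-s}\|^2_{[0,1]}$. This proves the bound on the increments of $P$.

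Next, \eqref{eqP} gives
\[
dZ^\delta=A\,dt+(dW-f_z^\top dt)^\top\Gamma,\qquad
\Gamma=R\sigma,\qquad A=PB-f_x\sigma-f_yZ^\delta,
\]
with $|A|\le C\kappa N$. Thus $H=-f_x\sigma-f_yZ^\delta-f_z\Gamma$. Let $\Q$ be the probability associated with $\gamma=f_z^\top$. For $t\le3/4$ and $r\le1/4$,
\[
|Z^\delta_t|\le\frac1r\,\E_t^\Q\int_t^{t+r}|Z^\delta_s|\,ds+C\kappa Nr\le C\kappa(r^{-1/2}+Nr).
\]
The choice $r=N^{-2/3}/4$ yields $|Z^\delta|\le C\kappa N^{1/3}$, and so $|f_z|\le CN^{1/3}$, on $[0,3/4]$. Now apply It\^o's formula to $|Z^\delta|^2$ between $t\le3/4$ and $t'$, and average over $t'\in[3/4,1]$:
\begin{equation}\label{itoGamma}
\E_t^\Q\int_t^{3/4}|\Gamma_s|^2ds\le4\,\E_t^\Q\int_{3/4}^1|Z_s^\delta|^2ds+2\,\E_t^\Q\int_t^1|Z^\delta_s\cdot A_s|\,ds\le C\kappa^2N .
\end{equation}
By Lemma \ref{bmo}(2), $\|\Gamma\|_{[0,3/4]}\le C\kappa N^{1/2}$. Hence $\|H\|_{[0,3/4]}\le C\kappa N^{5/6}=C\kappa N\delta^\nu$, which completes (2).

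Under (HX1) we have $|Z^\delta\cdot A|\le C(|Z^\delta|^2+\kappa^2)$. The right side of \eqref{itoGamma} can then be replaced by $C\kappa^2$, which proves (4).
\end{proof}

From now on, $s$ denotes a number of the form $2^{-j}$, $j\ge2$, and sums over $s$ run over such numbers. Put $I_s=[0,1/2+s]$ and
\[
V_0(s)=\|Z_t-\E Z_t\|_{[0,s]},\qquad
V_1(s)=\|Z_t-\E_{t-s}Z_t\|_{I_s},\qquad
V_2(s)=\|Z_t-\Pi_{t,s}Z_t\|_{I_s}.
\]
We want to bound $V_1$. For $s\le1/8$, the error terms in our recursion will be
\[
\eps_1(s)=\|Z_t-S_{t,2s}Z_t\|_{I_{2s}},\qquad
\eps_2(s)=\|(\Id-\E_{t-s})(Z_t-\E_tZ_{t+s})\|_{I_s}.
\]

\begin{lem}\label{errors}
There are numbers $\mu_s\in[\sqrt s,1]$ with $\sum_s\mu_s^2\le C$ such that, for $s\le1/8$,
\[
\eps_1(s)\le C\kappa s^{3\alpha/2},\qquad\eps_2(s)\le C\kappa(s\mu_s)^\alpha .
\]
\end{lem}

\begin{proof}
By Lemma \ref{smooth}(1) and (3), $\eps_1(s)\le C\kappa(\delta^\alpha+\delta^{\alpha-1}s^{3/2})$. Take $\delta=s^{3/2}$.

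For the second bound, let $m(r)=\|\E_{t-r}B_t\|_{[0,1]}^2$. This function is nonincreasing and bounded by $C$. Define
\[
\beta_s^2:=\int_0^1\big(m(ys)-m(2s)\big)\,dy .
\]
If $2^{-i-1}<y\le2^{-i}$, then $m(ys)\le m(2^{-i-1}s)$, and telescoping gives $\sum_s(m(ys)-m(2s))\le(i+2)m(0)$. Therefore $\sum_s\beta_s^2\le3m(0)\le C$. For $0\le r\le s$, a shift of the time variable and Pythagoras' theorem give
\begin{equation}\label{squareB}
\|(\E_t-\E_{t-s})B_{t+r}\|_{I_s}^2\le m(r)-m(r+s)\le m(r)-m(2s).
\end{equation}

Replacing $Z$ by $Z^\delta$ in $\eps_2(s)$ costs at most $C\kappa\delta^\alpha$. For $t\in I_s$ we have $t+s\le3/4$ and
\[
\E_tZ^\delta_{t+s}-Z_t^\delta=\int_0^s\E_t\big[H_{t+r}+(P_{t+r}-P_{t+r-2s})B_{t+r}+P_{t+r-2s}B_{t+r}\big]\,dr .
\]
By Lemma \ref{smooth}(2), the first two terms contribute at most $C\kappa Ns(\delta^\nu+\sqrt s)$. In the third one, $P_{t+r-2s}$ is $\F_{t-s}$-measurable and bounded by $C\kappa N$. After applying $\Id-\E_{t-s}$, inequality \eqref{squareB} shows that it contributes at most $C\kappa Ns\beta_s$. Thus
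\[
\eps_2(s)\le C\kappa\big(\delta^\alpha+\delta^{\alpha-1}s(\delta^\nu+\sqrt s+\beta_s)\big).
\]
Set $\mu_s=\min(1,s^\nu+\beta_s)$ and $\delta=s\mu_s$. Then $\delta^\nu+\sqrt s+\beta_s\le C\mu_s$, and the result follows.
\end{proof}

\begin{lem}\label{variance}
For $h=2^{-j}\le1/4$, we have $V_1(h)^2\le C\kappa^2\psi(h)$.
\end{lem}

\begin{proof}
Under (HX1), Lemma \ref{smooth} with $\delta=h$ gives directly
\[
V_1(h)\le\|Z-Z^h\|_{[0,1]}+h\|PB+H\|_{[0,3/4]}+\sqrt h\,\|\Gamma\|_{[0,3/4]}\le C\kappa(h^\alpha+\sqrt h).
\]
In the general case, put $\eps=\eps_1+\eps_2$. We claim that, for $s\le1/8$,
\begin{align}
V_2(s)&\le\tfrac12V_2(2s)+\eps(s),\label{rec2}\\
V_0(s)&\le\tfrac1{\sqrt3}V_0(2s)+\eps(s),\label{rec0}\\
V_1(s)&\le\big(\tfrac12V_1(2s)^2+\tfrac12V_2(2s)^2+V_0(2s)^2\big)^{1/2}+\eps_1(s).\label{rec1}
\end{align}

Let $t\in I_s$, so that $t+s\in I_{2s}$. Let $F=\sum_kF_k$ be the Hermite expansion of $S_{t+s,2s}Z_{t+s}$. Then
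\begin{equation}\label{split}
Z_t=(Z_t-\E_tZ_{t+s})+\E_t(Z_{t+s}-F)+\sum_k\E_tF_k .
\end{equation}
By \eqref{hermite}, the variables $\E_tF_k$ are orthogonal and $\|\E_tF_k\|_2^2\le2^{-k}\|F_k\|_2^2$. Apply $\Id-\Pi_{t,s}$ to \eqref{split}. The first two terms contribute at most $\eps_2(s)$ and $\eps_1(s)$. In the sum, only the terms $k\ge2$ survive, and their total norm is at most $\frac12\|Z_{t+s}-\Pi_{t+s,2s}Z_{t+s}\|_2$. This proves \eqref{rec2}.

For $t\le s$ we have $\E_{t-s}=\E$. Applying $\Id-\E$ to \eqref{split} gives in the same way
\[
V_0(s)\le\big(\tfrac12(V_0(2s)^2-V_0(s)^2)\big)^{1/2}+\eps(s).
\]
If $V_0(s)\ge V_0(2s)/\sqrt3$, the first term on the right is at most $V_0(2s)/\sqrt3$. So \eqref{rec0} holds in all cases.

To prove \eqref{rec1}, let $t\in I_s$ with $t\ge2s$, and let now $F=\sum_kF_k$ be the expansion of $S_{t,2s}Z_t$. By \eqref{hermite},
\[
\|F-\E_{t-s}F\|_2^2=\sum_{k\ge1}(1-2^{-k})\|F_k\|_2^2
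\le\tfrac12\|Z_t-\E_{t-2s}Z_t\|_2^2+\tfrac12\|Z_t-\Pi_{t,2s}Z_t\|_2^2 .
\]
For $t\le2s$ we simply use $\|Z_t-\E_{t-s}Z_t\|_2\le\|Z_t-\E Z_t\|_2$. Minkowski's inequality gives \eqref{rec1}.

We now solve the recursion. Let $v_i(s)=V_i(s)/\sqrt s$. By Lemma \ref{smooth}(1), $v_i(1/4)\le C\kappa$. In terms of $v_2$ and $v_0$, the factors in \eqref{rec2} and \eqref{rec0} become $\sqrt{1/2}$ and $\sqrt{2/3}$, which are less than $1$. Minkowski's inequality in $\ell^2$ and Lemma \ref{errors} therefore give
\[
\sum_{s\ge h}\big(v_0(s)^2+v_2(s)^2\big)\le C\kappa^2\Big(1+\sum_{s\ge h}s^{2\alpha-1}\mu_s^{2\alpha}\Big)\le C\kappa^2\,\frac{\psi(h)}h .
\]
For $\alpha\ne1/2$ the last step uses $\mu_s\le1$ and a geometric sum. For $\alpha=1/2$ it uses $\sum_{s\ge h}\mu_s\le C\sqrt{\ln(e/h)}$, by the Cauchy--Schwarz inequality. Finally, \eqref{rec1} reads
\[
v_1(s)\le\big(v_1(2s)^2+v_2(2s)^2+2v_0(2s)^2\big)^{1/2}+\eps_1(s)/\sqrt s .
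\]
We iterate it, using $((x+y)^2+z^2)^{1/2}\le(x^2+z^2)^{1/2}+y$ for $y\ge0$:
\[
v_1(h)\le\Big(v_1(\tfrac14)^2+\sum_{s\ge h}\big(v_2(s)^2+2v_0(s)^2\big)\Big)^{1/2}
+C\kappa\sum_{s\ge h}s^{\alpha-1/2}s^{\alpha/2}.
\]
The last sum is at most $C\max(1,h^{\alpha-1/2})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interior}]
For $h>1/4$ the result follows from Lemma \ref{smooth}(1). Otherwise, by \eqref{doubling}, we may assume that $h=2^{-j}\le1/4$. All the intervals then lie in $[0,1/2]$. With $\delta=h$ and $t\in[a_k,a_k']$,
\[
Z_t-Z^h_{a_k}=(Z_t-\E_{a_k}Z_t)+\E_{a_k}(Z_t-Z_t^h)+\E_{a_k}\int_{a_k}^t(P_rB_r+H_r)\,dr .
\]
Since $t-h\le a_k$, Lemmas \ref{smooth} and \ref{variance} give
\[
\sum_k\|Z-Z^h_{a_k}\|^2_{[a_k,a_k']}\le C\big(V_1(h)^2+\kappa^2h^{2\alpha}\big)\le C\kappa^2\psi(h).
\]

Next, $\|Z\|_{[0,h]}^2=V_0(h)^2+\int_0^h|\E Z_t|^2dt$ and $V_0(h)\le V_1(h)$. It remains to bound the mean. For $\delta\le1/2$, let $w(t)=\E[Z^\delta_t-Z^{2\delta}_t]$. By Lemma \ref{smooth}, $\|w\|_{[0,1]}\le C\kappa\delta^\alpha$ and
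\[
|w(t)-w(t')|\le C\kappa\delta^{\alpha-1}\big(|t-t'|+\delta^\nu|t-t'|^{1/2}\big),\qquad t,t'\le3/4 .
\]
For $t\le1/2$, we compare $w(t)$ with its average on $[t,t+r]$, where $r=\delta^{1-\nu}/4$. Since $\nu<1/6$,
\[
|w(t)|\le C\kappa\big(\delta^\alpha r^{-1/2}+\delta^{\alpha-1}r+\delta^{\alpha-1+\nu}r^{1/2}\big)\le C\kappa\,\delta^{\alpha-1/2}\delta^{\nu/2}.
\]
Summing over the dyadic $\delta\in[h,1/2]$ and using $|Z^1|\le C\kappa$, we get $|\E Z^h_t|\le C\kappa\max(1,h^{\alpha-1/2})$. With Lemma \ref{smooth}(1), this gives $\int_0^h|\E Z_t|^2dt\le C\kappa^2(h+h^{2\alpha})$.
\end{proof}

\subsection{A path regularity theorem in BMO}\label{path}

We return to a general horizon $T$. Fix $\theta>2$, for instance $\theta=3$, and consider the net
\begin{equation}\label{net}
t_k:=T-T\Big(1-\frac kn\Big)^\theta,\qquad0\le k\le n .
\end{equation}
The steps $h_k=t_{k+1}-t_k$ are nonincreasing and at most $\theta T/n$. For $t\in[t_k,t_{k+1})$, set
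\[
\bar Z_t=\bar Z_k:=\frac1{h_k}\E_{t_k}\int_{t_k}^{t_{k+1}}Z_s\,ds .
\]
This is the best $\F_{t_k}$-measurable approximation of $Z$ on $[t_k,t_{k+1}]$.

\begin{theorem}\label{regularity}
Assume {\rm(HX0)} and {\rm(HY0)}. For the solution started at any point $(t_i,x)$,
\[
\|Z-\bar Z\|^2_{\BMO}\le C\psi(1/n).
\]
\end{theorem}

\begin{proof}
Fix $t\in[t_k,t_{k+1})$ with $k\ge i$, and let $L=T-t$. Given $\F_t$, the processes
\[
\big(L^{-1/2}X_{t+Lr},\ Y_{t+Lr},\ L^{1/2}Z_{t+Lr}\big)_{0\le r\le1}
\]
solve a system with horizon $1$, driven by $L^{-1/2}(W_{t+Lr}-W_t)$. Its data are
\[
L^{1/2}b(t+Lr,L^{1/2}x),\quad\sigma(t+Lr),\quad Lf(t+Lr,L^{1/2}x,y,L^{-1/2}z),\quad g(L^{1/2}x).
\]
They satisfy the same assumptions, with $K\max(1,T)^{3/2}$ in place of $K$, and with
\[
\kappa=K\max(L^{\alpha/2},L^{3/2})\le CL^{\alpha/2}.
\]
Time integrals of $|Z|^2$ are invariant under this scaling. By \eqref{net}, the number $t_{k+1}-t$ and the steps $h_l$ with $t_l\ge t$ are all at most $Lh$, where $h=\min(1,\theta(T/L)^{1/\theta}/n)$. So Proposition \ref{interior} and \eqref{doubling} give
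\begin{equation}\label{block}
\E_t\int_t^{t_{k+1}}|Z_s|^2ds+\sum_{l:\,t\le t_l\le t+L/4}\E_t\int_{t_l}^{t_{l+1}}|Z_s-\bar Z_l|^2ds
\le CL^{\alpha(1-2/\theta)}\psi(1/n).
\end{equation}
Apply \eqref{block} at the times $T-(3/4)^mL$, $m\ge0$, and sum. Since $\theta>2$, the series converges, and
\[
\E_t\int_{t_{k+1}}^T|Z_s-\bar Z_s|^2ds\le C\psi(1/n).
\]
The remaining interval $[t,t_{k+1}]$ contributes at most
\[
2\E_t\int_t^{t_{k+1}}|Z_s|^2ds+2\E_{t_k}\int_{t_k}^{t_{k+1}}|Z_s|^2ds ,
\]
and both terms are bounded by \eqref{block}.
\end{proof}

\section{Convergence of the explicit scheme}\label{sec4}

\subsection{Definition of the scheme}

We use the net \eqref{net} and write $\Delta W_k=W_{t_{k+1}}-W_{t_k}$. Let $\tau_k$ be uniformly distributed on $[t_k,t_{k+1}]$, these variables being independent of each other and of $W$. In this section, $\E_{t_k}$ is the conditional expectation given $\F_{t_k}$ and $\tau_0,\dots,\tau_{k-1}$. This makes no difference for functionals of $W$. The forward scheme is $X^n_0=x$ and $X^n_{k+1}=\Phi_k(X^n_k)$, where
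\begin{equation}\label{forward}
\Phi_k(x):=x+h_k\,b\big(\tau_k,\,x+\sigma(t_k)(W_{\tau_k}-W_{t_k})\big)+\sigma(t_k)\Delta W_k .
\end{equation}
Each step uses one evaluation of $b$ and two Brownian increments. The backward scheme is $Y^n_n=g(X^n_n)$ and
\begin{equation}\label{backward}
Z^n_k=\frac1{h_k}\E_{t_k}\big[Y^n_{k+1}\Delta W_k^\top\big],\qquad
Y^n_k=\E_{t_k}\big[Y^n_{k+1}+h_kf(t_k,X^n_k,Y^n_{k+1},Z^n_k)\big].
\end{equation}
By induction, $Y^n_k=u^n_k(X^n_k)$ and $Z^n_k=z^n_k(X^n_k)$ for deterministic functions, which are bounded by a constant depending only on $n$, $K$, $T$ and $\theta$. We shall also start the scheme from an arbitrary point $(t_i,x)$.

The next lemma is proved in Appendix \ref{appA}.

\begin{lem}\label{fwd}
Let $X$ and $X^n$ both start from $(t_i,x)$. Then
\[
\Big\|\max_{k\ge i}|X_{t_k}-X^n_k|\Big\|_4\le\frac{C(1+|x|)}n,\qquad
\Big\|\max_{k\ge i}|X^n_k|\Big\|_4\le C(1+|x|).
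\]
Moreover, there are deterministic points $x_k$ such that $\|X^n_k-x_k\|_2\le C(t_k-t_i)^{1/2}$.
\end{lem}

\subsection{A priori estimates for the scheme}

The scheme is not monotone, since Gaussian increments are unbounded. The following proof shows that H\"older continuity makes this defect summable, which is why no truncation is needed.

\begin{prop}\label{apriori}
There are $n_0$ and $\ell_0\in(0,1]$, depending on the same parameters as $C$, such that the following holds for $n\ge n_0$.
\begin{enumerate}
\item[(1)] $|u^n_k(x)|\le C$, $|u^n_k(x)-u^n_k(x')|\le C|x-x'|^\alpha$ and $h_k|z^n_k(x)|^2\le Ch_k^\alpha$.
\item[(2)] If $t_j-t_i\le\ell\le\ell_0$, then $\|\sum_{l=i}^{j-1}h_l|Z^n_l|^2\|_2\le C\ell^\alpha$ for every starting point.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\omega(r)=r^\alpha+r$. Let $\Lambda_k$ be the smallest number in $[1,\infty]$ such that $|u^n_k|\le\Lambda_k$ and $|u^n_k(x)-u^n_k(x')|\le\Lambda_k\omega(|x-x'|)$ for all $x,x'$. Then $\Lambda_n\le K$, and $u^n_k$ is $\alpha$-H\"older with constant $2\Lambda_k$.

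Suppose that $\Lambda_{k+1}<\infty$. Put $\xi=u^n_{k+1}(\Phi_k(x))$ and $z=z^n_k(x)$, and define $\xi'$, $z'$ in the same way from $x'$. Bessel's inequality and Lemma \ref{fwd} give
\begin{equation}\label{zbound}
h_k|z|^2\le\Var(\xi)\le C\Lambda_{k+1}^2h_k^\alpha .
\end{equation}
There is a deterministic vector $\gamma$ with $|\gamma|\le K(1+|z|+|z'|)$ such that
\[
h_k\E\big[f(t_k,x,\xi,z)-f(t_k,x,\xi,z')\big]=h_k(z-z')\gamma=\E\big[(\xi-\xi')\,\gamma\cdot\Delta W_k\big].
\]
Hence
\[
|u^n_k(x)-u^n_k(x')|\le\big(\E|1+\gamma\cdot\Delta W_k|+Kh_k\big)\|\xi-\xi'\|_\infty+Kh_k|x-x'| .
\]
Comparing $z$ with $0$ instead of $z'$, we get in the same way, for some $\gamma$ with $|\gamma|\le K(1+|z|)$,
\[
|u^n_k(x)|\le\big(\E|1+\gamma\cdot\Delta W_k|+Kh_k\big)\|\xi\|_\infty+Kh_k .
\]
Let $p=4/\alpha$. Since $|1+y|\le1+y+2|y|^p$ for all real $y$, \eqref{zbound} gives in both cases
\[
\E|1+\gamma\cdot\Delta W_k|\le1+C(|\gamma|\sqrt{h_k})^p\le1+C\Lambda_{k+1}^ph_k^2 .
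\]
Also $\|\xi-\xi'\|_\infty\le(1+Kh_k)\Lambda_{k+1}\omega(|x-x'|)$. So there is a constant $C_1$ such that
\[
\Lambda_k\le(1+C_1h_k)\Lambda_{k+1}\qquad\text{whenever }\Lambda_{k+1}^ph_k\le1 .
\]
If $(Ke^{C_1T})^p\theta T/n\le1$, backward induction yields $\Lambda_k\le Ke^{C_1(T-t_k)}$. With \eqref{zbound}, this proves (1).

(2) For $i\le k\le j$, let $q_k$ be the supremum over $x$ of $\E\sum_{l=k}^{j-1}h_l|Z^n_l|^2$, for the scheme started from $(t_k,x)$. Put $f^n_l=\E_{t_l}f(t_l,X^n_l,Y^n_{l+1},Z^n_l)$. Then
\[
Y^n_j+\sum_{l=k}^{j-1}h_lf^n_l=Y^n_k+\sum_{l=k}^{j-1}\big(Y^n_{l+1}-\E_{t_l}Y^n_{l+1}\big).
\]
By orthogonality and Bessel's inequality, $\E\sum_lh_l|Z^n_l|^2$ is at most the variance of the left side. By (1) and Lemma \ref{fwd}, $\Var(Y^n_j)\le C\ell^\alpha$. By (1), $|f^n_l|\le C(1+|Z^n_l|^2)$. Using \eqref{energy} and the Markov property, we obtain
\[
q_k\le C\ell^\alpha+C\max_{k\le l\le j}q_l^2 .
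\]
On the other hand, $q_k\le q_{k+1}+C\ell^\alpha$ by (1). Inserting this on the right gives $q_k\le C_2(\ell^\alpha+\max_{k<l\le j}q_l^2)$ for some constant $C_2$. Since $q_j=0$, backward induction shows that $q_k\le2C_2\ell^\alpha$, provided that $4C_2^2\ell^\alpha\le1$. One more application of \eqref{energy} proves (2).
\end{proof}

\subsection{The global error}

\begin{theorem}\label{main}
Assume {\rm(HX0)} and {\rm(HY0)}, and let $\theta>2$. For every $n\ge1$, the scheme \eqref{forward}--\eqref{backward} on the net \eqref{net} satisfies
\[
e(n)\le C(1+|x|)^2\begin{cases}
n^{-2\alpha}&\text{if }0<\alpha<1/2,\\
n^{-1}\sqrt{\ln(en)}&\text{if }\alpha=1/2,\\
n^{-1}&\text{if }1/2<\alpha\le1 ,
\end{cases}
\]
where $C$ depends only on $K$, $T$, $d$, $\alpha$ and $\theta$. If {\rm(HX1)} also holds, then for every $\alpha\in(0,1]$,
\[
e(n)\le C(1+|x|)^2\,n^{-\min(1,2\alpha)} .
\]
\end{theorem}

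\begin{proof}
Let $\rho=\psi(1/n)^{1/2}$, so that $\rho\ge n^{-1/2}$ and $\rho\ge n^{-\alpha}$. For each fixed $n$, the error $e(n)$ is bounded in terms of $n$ and the parameters. So we may take $n$ large. Let $\ell\le\ell_0$, to be chosen below, and consider a window $[t_m,t_j]$ of length at most $\ell$.

For $m\le i\le j$, start the system and the scheme from the same point $(t_i,x)$, and set
\[
\mathcal D_i(x)^2:=|u(t_i,x)-u^n_i(x)|^2+\E\sum_{l=i}^{j-1}h_l|\bar Z_l-Z^n_l|^2 .
\]
Define the finite numbers
\[
\mathcal D:=\max_{m\le i\le j}\sup_x\frac{\mathcal D_i(x)}{1+|x|},\qquad
a_j:=\sup_x\frac{|u(t_j,x)-u^n_j(x)|}{1+|x|}.
\]
We shall prove that $\mathcal D\le C(a_j+\rho)$. Write $\delta Y_k=Y_{t_k}-Y^n_k$.

\emph{Step 1: restarting.} Let $m\le k\le j$, and let both processes start at any earlier point of the net. Condition at time $t_k$, and compare both with the exact solution restarted from $(t_k,X^n_k)$. The map $Z\mapsto\bar Z$ is an $L^2$ contraction, so Lemma \ref{first} gives
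\begin{equation}\label{restart}
|\delta Y_k|^2+\E_{t_k}\sum_{l=k}^{j-1}h_l|\bar Z_l-Z^n_l|^2
\le2\mathcal D^2(1+|X^n_k|)^2+C|X_{t_k}-X^n_k|^{2\alpha}.
\end{equation}
Now let the starting point be $(t_i,x)$ with $m\le i\le j$, and put
\[
\Delta:=\sum_{l=i}^{j-1}\int_{t_l}^{t_{l+1}}|Z_s-Z^n_l|^2ds .
\]
We bound the part of $\Delta$ due to $\bar Z_l-Z^n_l$ by \eqref{energy}, \eqref{restart} and Lemma \ref{fwd}. We bound the part due to $Z-\bar Z$ by Theorem \ref{regularity} and Lemma \ref{bmo}(1). This gives
\begin{equation}\label{Delta}
\max_{i\le k\le j}\|\delta Y_k\|_2+\|\Delta\|_2^{1/2}\le C(1+|x|)(\mathcal D+\rho).
\end{equation}
In the same way, $\|\delta Y_j\|_2\le C(1+|x|)(a_j+\rho)$.

\emph{Step 2: the error equation.} With $f^n_l$ as in the previous proof, put
\[
G_l=\int_{t_l}^{t_{l+1}}\big(f(s,X_s,Y_s,Z_s)-f^n_l\big)ds,\qquad
M_l=\int_{t_l}^{t_{l+1}}Z_s\,dW_s-\big(Y^n_{l+1}-\E_{t_l}Y^n_{l+1}\big).
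\]
Then $\delta Y_j+\sum_lG_l=\delta Y_i+\sum_lM_l$, where the sums run over $i\le l<j$. The $M_l$ are martingale increments, and $\E_{t_l}[M_l\Delta W_l^\top]=h_l(\bar Z_l-Z^n_l)$. By orthogonality and Bessel's inequality,
\begin{equation}\label{Di}
\mathcal D_i(x)\le\|\delta Y_j\|_2+\Big\|\sum_lG_l\Big\|_2 .
\end{equation}
Inserting $f(t_l,X^n_l,Y_{t_l},Z^n_l)$, we see that the integrand of $G_l$ is bounded by $K$ times
\[
\sqrt{h_l}+|X_s-X^n_l|+|Y_s-Y_{t_l}|+\E_{t_l}|Y_{t_{l+1}}-Y_{t_l}|+\E_{t_l}|\delta Y_{l+1}|
+(1+|Z_s|+|Z^n_l|)|Z_s-Z^n_l| .
\]
We have $\|X_s-X^n_l\|_2\le C(1+|x|)n^{-1/2}$. Equation \eqref{BSDE}, Theorem \ref{known} and Lemma \ref{bmo}(1) give
\[
\sum_l\sup_{t_l\le s\le t_{l+1}}\|Y_s-Y_{t_l}\|_2^2\le C .
\]
Since $\sum_lh_l^2\le C/n$, the first four terms contribute at most $C(1+|x|)n^{-1/2}$ to $\|\sum_lG_l\|_2$. The fifth contributes at most $C\ell\max_k\|\delta Y_k\|_2$. The last one contributes at most $C\|\Xi\|_2^{1/2}\|\Delta\|_2^{1/2}$, where
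\[
\Xi=\sum_l\int_{t_l}^{t_{l+1}}(1+|Z_s|+|Z^n_l|)^2ds .
\]
Lemmas \ref{bmo}(1) and \ref{first} and Proposition \ref{apriori}(2) show that $\|\Xi\|_2\le C\ell^\alpha$. So \eqref{Delta} and \eqref{Di} yield
\[
\mathcal D\le C(a_j+\rho)+C\ell^{\alpha/2}\mathcal D ,
\]
with $C$ independent of $\ell$. We fix $\ell$ so that $C\ell^{\alpha/2}\le1/2$, and obtain $\mathcal D\le C(a_j+\rho)$.

\emph{Step 3: conclusion.} For $n$ large, all steps are at most $\ell/2$. Then $[0,T]$ is the union of at most $2T/\ell+1$ consecutive windows. We have $a_n=0$, and $a_m\le\mathcal D$ on each window. Going backward through the windows gives $\mathcal D\le C\rho$ on all of them. We now apply \eqref{restart} and Lemma \ref{fwd} to the processes started from $(0,x)$, and sum over the windows:
\[
\E\max_k|\delta Y_k|^2+\E\sum_{k=0}^{n-1}h_k|\bar Z_k-Z^n_k|^2\le C(1+|x|)^2\rho^2 .
\]
Together with Theorem \ref{regularity}, this proves $e(n)\le C(1+|x|)^2\psi(1/n)$.
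\end{proof}

\begin{rem}
The Euler scheme cannot replace \eqref{forward} under (HX0). Take $d=1$, $x=0$, $\sigma=f=0$, $g(x)=|x|^\alpha\wedge1$, and let $b(t)$ be the square root of the distance from $t$ to the net. The Euler scheme stays at $0$, while $X_T\ge c\sum_kh_k^{3/2}\ge cn^{-1/2}$. The squared error is then at least $cn^{-\alpha}$.
\end{rem}

\section{Optimality of the rates}\label{sec5}

For a given system, let
\[
\mathcal R_n:=\inf\sum_k\E\int_{t_k}^{t_{k+1}}|Z_t-\zeta_k|^2dt ,
\]
where the infimum runs over all deterministic nets with at most $n$ steps and all $\zeta_k\in L^2(\F_{t_k})$. Every adapted scheme with $n$ steps satisfies $e(n)\ge\mathcal R_n$. This remains true if the net depends on the data or if $X$ is simulated exactly. It also remains true if the scheme uses independent random inputs, since averaging over them reduces the error.

\begin{theorem}\label{lower}
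Let $d=T=2$, $x=0$ and $f=0$. There are absolute constants $K$ and $c>0$ such that the following holds for all large $n$.
\begin{enumerate}
\item[(1)] For each $\alpha\in(0,1]$, there are data satisfying {\rm(HX0)}, {\rm(HY0)} and {\rm(HX1)}, with $b=0$, for which $\mathcal R_n\ge c\,n^{-\min(1,2\alpha)}$.
\item[(2)] For $\alpha=1/2$, there are data satisfying {\rm(HX0)} and {\rm(HY0)}, with $|b|\le1$, for which $\mathcal R_n\ge c\,n^{-1}\sqrt{\ln n}$.
\end{enumerate}
\end{theorem}

We use the following observation. Among $2n$ or more nonoverlapping intervals, at least $n$ have no point of the net in their interior. So, if each of these intervals $[a,a']$ satisfies
\begin{equation}\label{cell}
\inf_{\zeta\in L^2(\F_a)}\|Z-\zeta\|^2_{[a,a']}\ge\eta ,
\end{equation}
then $\mathcal R_n\ge n\eta$. Part (2) is proved in Appendix \ref{appB}.

\begin{proof}[Proof of Theorem \ref{lower}(1)]
Let $\alpha\le1/2$. Take $\eps=1/(2\pi n)$, $g(x)=\eps^\alpha\sin(x_1/\eps)$ and
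\[
\sigma(t)=\eps\begin{pmatrix}\cos(t/\eps)&\sin(t/\eps)\\0&0\end{pmatrix}.
\]
Then $\sigma$ is $1$-Lipschitz, $g$ has H\"older constant at most $2$, and (HX1) holds because $\sigma(\sigma')^\top=0$. The process $X^1/\eps$ is a standard Brownian motion, so $Y_t=\eps^\alpha e^{-(2-t)/2}\sin(X^1_t/\eps)$ and
\[
\E Z_t=\eps^\alpha e^{-1}\big(\cos(t/\eps),\sin(t/\eps)\big).
\]
This function has $2n$ periods in $[0,2]$, and mean zero on each. By Jensen's inequality, \eqref{cell} holds on each period with $\eta=e^{-2}\eps^{2\alpha}/n$. Hence $\mathcal R_n\ge e^{-2}(2\pi n)^{-2\alpha}$.

For $\alpha>1/2$, take $\sigma=I_2$ and $g(x)=\sin x_1$. Then $Z_t=e^{-(2-t)/2}(\cos W^1_t,0)$ is a martingale. For $1\le a\le t\le2$,
\[
\E|Z_t-Z_a|^2=\int_a^te^{-(2-s)}\E[\sin^2W^1_s]\,ds\ge c(t-a).
\]
So \eqref{cell} holds with $\eta=c/n^2$ on $2n$ equal subintervals of $[1,2]$.
\end{proof}

\begin{rem}\label{information}
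The data in Theorem \ref{lower} depend on $n$. For schemes based on $O(n)$ values of $W$, at times independent of $W$, the rate $n^{-2\alpha}$ cannot be beaten even for one fixed elliptic equation. We argue as Clark and Cameron \cite{CC}. Take $d=T=1$, $x=0$, $b=f=0$, $\sigma(t)=1+t$ and $g(x)=\sum_{j\ge0}2^{-j\alpha}\cos(2^jx)$, with $\alpha<1$. Given $W$ at $m$ times that include $1$, the variable $X_1=2W_1-\int_0^1W_t\,dt$ is Gaussian with variance $v^2\in[1/(12m^2),1/12]$. Its conditional mean has a density bounded below on $[0,2\pi]$. By Parseval's identity, the expected conditional variance of $Y_1=g(X_1)$ is at least
\[
c\sum_j4^{-j\alpha}\big(1-e^{-4^jv^2}\big)\ge cv^{2\alpha}\ge cm^{-2\alpha}.
\]
\end{rem}

\begin{rem}
Theorem \ref{main} does not extend to volatilities that are Lipschitz functions of the state. Take $d=T=2$, $x=0$, $f=0$, $\eps=n^{-1/2}$, $g(x)=\eps^\alpha\sin(x_2/\eps)$, $X^1=W^1$ and
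\[
dX^2=\eps\cos(X^1/\eps)\,dW^1+\eps\sin(X^1/\eps)\,dW^2 .
\]
Then $X^2/\eps$ is a Brownian motion, and
\[
Z_t=\eps^\alpha e^{-(2-t)/2}\cos(X^2_t/\eps)\big(\cos(W^1_t/\eps),\sin(W^1_t/\eps)\big).
\]
For $t-a\in[\eps^2/2,\eps^2]$, freezing $X^2$ at time $a$ gives $\|Z_t-\E_aZ_t\|_2\ge\eps^\alpha(c-\eps)$. By \eqref{cell}, $\mathcal R_n\ge cn^{-\alpha}$ for large $n$.
\end{rem}

\appendix

\section{Proof of Lemma \ref{fwd}}\label{appA}

The argument follows \cite{KW}. We recall the standard bounds $\|\sup_s|X_s|\|_4\le C(1+|x|)$ and $\|X_s-X_r\|_4\le C(1+|x|)|s-r|^{1/2}$. Write
\[
X_{t_k}-X^n_k=\sum_{l=i}^{k-1}(\Delta^1_l+\Delta^2_l+\Delta^3_l),
\]
where
\begin{align*}
\Delta^1_l&=\int_{t_l}^{t_{l+1}}b(s,X_s)\,ds-h_lb(\tau_l,X_{\tau_l}),\qquad
\Delta^2_l=\int_{t_l}^{t_{l+1}}\big(\sigma(s)-\sigma(t_l)\big)\,dW_s,\\
\Delta^3_l&=h_l\big[b(\tau_l,X_{\tau_l})-b\big(\tau_l,X^n_l+\sigma(t_l)(W_{\tau_l}-W_{t_l})\big)\big].
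\end{align*}
Given $W$, the $\Delta^1_l$ are independent and centered. The $\Delta^2_l$ are martingale increments. Both have $L^4$ norms at most $C(1+|x|)h_l^{3/2}$. By the Burkholder--Davis--Gundy inequality, the maxima of their partial sums have $L^4$ norms at most $C(1+|x|)/n$. Next,
\[
\|X_{\tau_l}-X_{t_l}-\sigma(t_l)(W_{\tau_l}-W_{t_l})\|_4\le C(1+|x|)h_l ,
\]
so that $\|\Delta^3_l\|_4\le Kh_l\|X_{t_l}-X^n_l\|_4+C(1+|x|)h_l^2$. The discrete Gronwall lemma gives the first bound, and the second one follows from it.

For the last assertion, let $x_i=x$ and $x_{k+1}=x_k+h_kb(t_k,x_k)$. By (HX0),
\[
\|X^n_k-x_k\|_2\le K\sum_{l=i}^{k-1}h_l\big(\|X^n_l-x_l\|_2+C\sqrt{h_l}\big)+C(t_k-t_i)^{1/2},
\]
and we apply Gronwall's lemma once more. \qed

\section{Proof of Theorem \ref{lower}(2)}\label{appB}

The drift will oscillate at about $\ln n$ different scales, which act one after the other. Each scale is matched with one frequency of $g$. All constants in this proof are absolute.

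\emph{Step 1: the data.} Let $m$ be the largest integer such that $J:=144m^2\le\frac18\log_2n$. For large $n$ we have $m\ge c\sqrt{\ln n}$. For $1\le j\le J$, set
\[
I_j=\Big[1+\frac{j-1}J,\,1+\frac jJ\Big],\qquad\eps_j=2^{-J-j},\qquad\lambda_j=m\eps_j^{-2}.
\]
Note that $\eps_j\ge n^{-1/4}$. Define $\phi(t,w)=0$ for $t\le1$, and for $t\in I_j$,
\[
\phi(t,w)=\chi_j(t)\cos(w/\eps_j),\qquad\chi_j(t)=\min\big(\eps_j,\operatorname{dist}(t,\partial I_j)^{1/2}\big).
\]
This function is bounded by $1$, is $1$-Lipschitz in $w$, and is $1/2$-H\"older in $t$ with constant $\sqrt2$. We take
\[
\sigma(t)=\operatorname{diag}\big(1,(1-t)^+\big),\qquad b(t,x)=\big(0,\phi(t,x_1)\big),\qquad
g(x)=\sum_{j=1}^J\lambda_j^{-1/2}\cos(\lambda_jx_2).
\]
Since $\lambda_{j+1}=4\lambda_j$, the function $g$ is bounded and $1/2$-H\"older with absolute constants. The second component of $X$ at the terminal time is $\Theta+A_2$, where
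\[
\Theta=\int_0^1(1-t)\,dW^2_t,\qquad A_t=\int_0^t\phi(s,W^1_s)\,ds .
\]

\emph{Step 2: a Fourier coefficient.} Fix $j$, and write $\eps=\eps_j$, $\lambda=\lambda_j$ and $t^*=\max I_j$. For $t\in I_j$, let
\[
U(t,w)=\E\exp\Big(\ii\lambda\int_t^2\phi(s,w+W^1_s-W^1_t)\,ds\Big).
\]
For $k\ge j$, the part of this integral over $I_k$ has second moment at most
\[
\int_{I_k}\int_{I_k}\chi_k(s)\chi_k(s')\,e^{-|s-s'|/(2\eps_k^2)}\,ds\,ds'\le4\eps_k^4/J .
\]
Summing the $L^2$ norms over $k\ge j$ gives $|U-1|\le\frac83\lambda\eps^2J^{-1/2}=\frac29<\frac14$.

The function $U(t,\cdot)$ is $2\pi\eps$-periodic. Let $c_p(t)$ be its coefficient on $e^{\ii pw/\eps}$. The previous bound gives $\operatorname{Re}(c_0+c_2)\ge1/2$. Since $U(t^*,\cdot)$ is $\pi\eps$-periodic, $c_1(t^*)=0$. We take the first Fourier coefficient in Duhamel's formula
\[
U(t,w)=\E\,U(t^*,w+W^1_{t^*}-W^1_t)+\ii\lambda\int_t^{t^*}\E\,(\phi U)(s,w+W^1_s-W^1_t)\,ds ,
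\]
and obtain
\[
c_1(t)=\frac{\ii\lambda}2\int_t^{t^*}e^{-(s-t)/(2\eps^2)}\chi_j(s)\big(c_0(s)+c_2(s)\big)\,ds .
\]
If $t$ lies in the middle half of $I_j$, then $\chi_j=\eps$ on $[t,t+\eps^2]$, because $2\eps^2\le1/(4J)$. For such $t$,
\begin{equation}\label{c1}
|c_1(t)|\ge\lambda\eps^3/8 .
\end{equation}

\emph{Step 3: the error on one interval.} Cut the middle half of each $I_j$ into $\lceil2n/J\rceil$ equal intervals. This gives at least $2n$ intervals, of a common length $h\in[\frac1{6n},\frac1{4n}]$. Let $[a,a+h]\subset I_j$ be one of them, and let $\Pi=\Pi_{a+h,h}$. For $\zeta\in L^2(\F_a)$, It\^o's isometry gives
\[
\|Z-\zeta\|^2_{[a,a+h]}=\|Y_{a+h}-Y_a-\zeta(W_{a+h}-W_a)\|_2^2\ge\|(\Id-\Pi)Y_{a+h}\|_2^2 .
\]
Now $Y_{a+h}=\sum_k\lambda_k^{-1/2}\operatorname{Re}(e^{\ii\lambda_k\Theta}M_k)$, where $M_k=\E_{a+h}e^{\ii\lambda_kA_2}$. The variable $\Theta$ is $\F_a$-measurable, is independent of $W^1$, and has a density bounded below on $[0,2\pi]$. The variables $(\Id-\Pi)M_k$ are functionals of $W^1$, and the $\lambda_k$ are distinct positive integers. Parseval's identity in the variable $\Theta$ therefore gives
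\begin{equation}\label{parseval}
\|(\Id-\Pi)Y_{a+h}\|_2^2\ge c\lambda^{-1}\|(\Id-\Pi)M_j\|_2^2 .
\end{equation}

We have $M_j=e^{\ii\lambda A_{a+h}}U(a+h,W^1_{a+h})$ and $|U|\le1$. Moreover, $A_{a+h}$ is within $h^{3/2}$ in $L^2$ of the $\F_a$-measurable variable $A_a+\int_a^{a+h}\phi(s,W^1_a)\,ds$. Hence
\[
\|(\Id-\Pi)M_j\|_2\ge\|(\Id-\Pi)U(a+h,W^1_{a+h})\|_2-\lambda h^{3/2}.
\]
The density of $W^1_a$ is bounded below on $[0,2\pi]$, and $1/\eps$ is an integer. Put $y=h/\eps^2\le1$. Bessel's inequality in the variable $W^1_a$ gives
\begin{align*}
\|(\Id-\Pi)U(a+h,W^1_{a+h})\|_2^2
&\ge c|c_1(a+h)|^2\,\big\|(\Id-\Pi)e^{\ii(W^1_{a+h}-W^1_a)/\eps}\big\|_2^2\\
&=c|c_1(a+h)|^2\big(1-e^{-y}(1+y)\big).
\end{align*}
Since $1-e^{-y}(1+y)\ge y^2/(2e)$, \eqref{c1} shows that this is at least $c\lambda^2\eps^2h^2$. As $\sqrt h/\eps\le n^{-1/4}$, we obtain for large $n$
\[
\|(\Id-\Pi)M_j\|_2\ge\lambda h(c\eps-\sqrt h)\ge\tfrac12c\lambda\eps h .
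\]
By \eqref{parseval}, the bound \eqref{cell} holds with $\eta=c\lambda\eps^2h^2=cmh^2$. Therefore
\[
\mathcal R_n\ge cnmh^2\ge c\,n^{-1}\sqrt{\ln n}.\tag*{\qed}
\]

\end{document}
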